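# A short proof that two Cantor sets in independent bases define every compact set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balderrama and Hieronymi proved that the ordered additive group of the reals, expanded by two generalized Cantor sets in multiplicatively independent bases, defines every compact set. We give a short proof of this theorem and of the two theorems from which they deduce it. The proof makes no case distinction on the bases and uses no outside definability theorem. We also show that the second Cantor set can be replaced by the set of negative powers of its base.

## 1. Introduction

Throughout, $\mathbb N=\{0,1,2,\dots\}$, and *definable* means first-order definable with parameters. Multiplication by a fixed rational number is definable in $(\mathbb R,<,+)$.

For an integer $r\ge2$, put $P_r=\{r^{-n}:n\in\mathbb N\}$. Let $W_r(x,u,k)$ say that $x\in[0,1]$, that $u\in P_r$, and that some base-$r$ expansion of $x$ has the digit $k$ in the position of $u$. For $r\ge3$ and nonempty $K\subseteq\{1,\dots,r-2\}$, the *generalized Cantor set* $C_{r,K}$ consists of the numbers in $[0,1]$ that have a base-$r$ expansion $0.a_1a_2\ldots$ with no digit in $K$.

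We prove all three theorems of Balderrama and Hieronymi [1]. Their main result, Theorem B, is immediate from Theorems A and C.

**Theorem A.** *For every generalized Cantor set $C_{r,K}$, the structures $(\mathbb R,<,+,C_{r,K})$ and $(\mathbb R,<,+,W_r)$ define the same sets.*

**Theorem B.** *If $C_{r,K}$ and $C_{s,K'}$ are generalized Cantor sets and $\log_r s\notin\mathbb Q$, then $(\mathbb R,<,+,C_{r,K},C_{s,K'})$ defines every compact subset of every $\mathbb R^d$.*

**Theorem C.** *If $r,s\ge2$ are integers and $\log_r s\notin\mathbb Q$, then $(\mathbb R,<,+,W_r,W_s)$ defines every compact subset of every $\mathbb R^d$.*

### Previous work

The only earlier proof of these theorems that I know is the one in [1]. It splits Theorem C into three cases according to the prime factors of $r$ and $s$. Coprime bases are treated with two dense $\omega$-orderable sets. When every prime factor of $s$ divides $r$, the proof adapts arguments of Elgot and Rabin [4], Thomas [9] and Villemaire [10]. The remaining case is reduced to the second. All three cases rest on a definability criterion of Hieronymi and Tychonievich [7], quoted in the form given by Fornasiero, Hieronymi and Walsberg [5].

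Over the integers, Villemaire [10] proved that addition and the digit predicates of two independent bases define multiplication. Bès [3] replaced one digit predicate by the set of powers of its base. Hieronymi and Schulz [6] obtained undecidability from two sets of powers alone, and Karimov, Nieuwveld and Ouaknine [8] developed that method into a general framework. Over the reals, Bell and Block Gorman [2] studied tameness of expansions by a single automatic set. These results do not address the definability of arbitrary compact sets.

### What is new

1. **One construction handles all pairs of bases.** The least positive distance between the grids $r^{-n}\mathbb Z$ and $s^{-m}\mathbb Z$ is $1/\operatorname{lcm}(r^n,s^m)$. Taking $s^m$ close to $r^n$ gives a definable map on exponents with slope greater than $1$ (Lemma 2). This replaces the three cases.
2. **Compact sets are defined directly.** Parameters correct any bounded error in that map, so it can be made injective and even-valued (Lemma 3). One explicit formula then defines any compact set (Lemma 4). This removes the Hieronymi–Tychonievich criterion, the $\omega$-orders, and both constructions used in [1] to verify the criterion.
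3. **Theorem A reduces to two explicit formulas**, (2) and (3) below. We never have to extract digits from the points of the Cantor set.

Sections 2–4 contain the complete proofs of Theorems A–C. Section 5, which is not needed for them, proves the following real analogue of Bès's theorem. In [1, Proposition 4.2] it is obtained when every prime factor of $s$ divides $r$.

**Theorem D.** *If $r,s\ge2$ are integers and $\log_r s\notin\mathbb Q$, then $(\mathbb R,<,+,W_r,P_s)$ defines every compact subset of every $\mathbb R^d$.*

## 2. Digits and grids

We work with the *grid relation*
$$G_r(x,u)\iff u\in P_r\ \text{ and }\ x\in u\mathbb Z\cap[0,1].$$

**Lemma 1.** *Over $(\mathbb R,<,+)$, each of $W_r$ and $G_r$ defines the other.*

*Proof.* Each defines $P_r$ by projection. The parts of either relation with $x\in\{0,1\}$ or $u=1$ are definable from $P_r$. So let $0<x<1$ and $u\in P_r\setminus\{1\}$.

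For each digit $k$, the relation $W_r(x,u,k)$ holds if and only if $y+ku\le x\le y+(k+1)u$ for some $y$ with $G_r(y,ru)$.

Conversely, $x$ has two expansions exactly when it has a terminating one. The two then differ precisely at the last nonzero digit of the terminating expansion and at all later positions. Hence $G_r(x,u)$ holds if and only if $W_r(x,u,k)$ holds for two different $k$. ∎

For $x\in[0,1)$, write
$$x=\sum_{n\ge0}\delta_n(x)\,r^{-n-1}$$
for the expansion that does not end in repeated digits $r-1$. The condition $\delta_n(x)=k$ is definable from $G_r$ as a relation between $x$ and $u=r^{-n}$. Indeed, it says that $y+ku/r\le x<y+(k+1)u/r$ for some $y$ with $G_r(y,u)$.

## 3. Proof of Theorem A

Let $C=C_{r,K}$. This set is the closure of $\{x\in[0,1):\delta_n(x)\notin K\text{ for all }n\}$, so $G_r$ defines $C$. By Lemma 1, it remains to define $G_r$ from $C$.

A *gap* is a connected component of $[0,1]\setminus C$. The relation "$(x,y)$ is a gap" is definable from $C$. A *run* is a maximal set of consecutive integers in $K$. Let $F_n$ be the set of numbers $0.a_1\ldots a_n$ with no $a_i$ in $K$, and let $F_0=\{0\}$.

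We obtain $C$ from $[0,1]$ by removing, at each stage $n\ge1$, the intervals
$$(y+ar^{-n},\ y+br^{-n}),\qquad y\in F_{n-1},\quad \{a,\dots,b-1\}\text{ a run}.\tag{1}$$
Their endpoints lie in $C$, because none of the digits $a-1$, $b$, $0$, $r-1$ is in $K$. So these intervals are exactly the gaps. A gap of stage $n$ has its endpoints in $r^{-n}\mathbb Z$ and its length in $[r^{-n},r^{-n+1})$.

**Defining the powers.** Fix a longest run $\{a,\dots,b-1\}$. Put $\ell=b-a$ and $c=b/(r-1)$, so that $0<c\le1$. We claim that, for $u>0$,
$$u\in P_r\setminus\{1\}\iff c(1-u)\text{ is the right endpoint of a gap of length }\ell u.\tag{2}$$
The number $c(1-r^{-n})$ is $0.bb\ldots b$ with $n$ digits, so (1) gives the forward implication.

For the converse, let the gap have stage $n$. Since our run is a longest one, $u\le r^{-n}$. Both $c(1-u)$ and $c(1-r^{-n})$ lie in $r^{-n}\mathbb Z$, and their difference $c(r^{-n}-u)$ lies in $[0,r^{-n})$. The difference is therefore $0$, and $u=r^{-n}$.

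**Defining the grids.** Let $u=r^{-n}$ with $n\ge1$. Let $E_u$ be the set of right endpoints of gaps of length at least $u$. These are the gaps of stage at most $n$, so
$$F_{n-1}+bu\ \subseteq\ E_u\ \subseteq\ u\mathbb Z.$$
We claim that, for $x\in[0,1]$,
$$x\in u\mathbb Z\iff \exists e_1,\dots,e_{r-1}\in E_u\ \bigvee_{j=-r^2}^{r^2}\ x=e_1+\dots+e_{r-1}+ju.\tag{3}$$
The backward implication is clear.

For the forward one, let $z$ be $x/(r-1)$ truncated to $n-1$ digits. For $1\le i\le r-1$, let $y_i\in F_{n-1}$ have the digit $r-1$ wherever $z$ has a digit at least $i$, and the digit $0$ elsewhere. Then $y_1+\dots+y_{r-1}=(r-1)z$. (This decomposition is also used in [1].) Put $e_i=y_i+bu\in E_u$. The number
$$x-(e_1+\dots+e_{r-1})=\big(x-(r-1)z\big)-(r-1)bu$$
lies in $u\mathbb Z$ and is a difference of two numbers in $[0,r^2u]$. This proves (3).

The sets $E_u$ are definable uniformly in $u$, and the grid for $u=1$ is $\{0,1\}$. So (2) and (3) define $G_r$. ∎

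## 4. Proof of Theorem C

We work in an expansion $\mathcal R$ of $(\mathbb R,<,+,G_r)$. **We represent each $n\in\mathbb N$ by the real number $r^{-n}$**, and definability of relations involving natural numbers refers to this representation. The order on $\mathbb N$, shifts by a fixed integer, and the relations $\delta_n(x)=k$ are then definable.

Every $Y\subseteq\mathbb N$ has the form $\{n:\delta_n(x)=k\}$ with $x\in[0,1)$ and $k\in\{0,1\}$. For finite $Y$, take $x=\sum_{n\in Y}r^{-n-1}$ and $k=1$. For infinite $Y$, take $x=\sum_{n\notin Y}r^{-n-1}$ and $k=0$. Consequently:

> $(*)$ Every subset of $\mathbb N$ is definable, and formulas may quantify over subsets of $\mathbb N$.

We call a family $(O_n)_{n\in\mathbb N}$ of subsets of $\mathbb N$ *definable* if the binary relation $t\in O_n$ is definable.

**Lemma 2.** *Suppose that $\mathcal R$ defines $G_s$ and that $\log_r s\notin\mathbb Q$. Then $\mathcal R$ defines a map $g:\mathbb N\to\mathbb N$ with $g(n)=\alpha n+O(1)$ for some real $\alpha>1$.*

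*Proof.* Put $\theta=\log_s r$. Given $n$, let $m=\lfloor\theta n\rfloor$ and $L_n=\operatorname{lcm}(r^n,s^m)$. The number $s^{-m}$ is the least element of $P_s$ that is at least $r^{-n}$, so it is a definable function of $n$.

By Bézout's identity, $r^{-n}\mathbb Z+s^{-m}\mathbb Z=L_n^{-1}\mathbb Z$. Write $1/L_n=x-y$ with $x\in r^{-n}\mathbb Z$ and $y\in s^{-m}\mathbb Z$. Translating both by an integer, we may assume $0\le y<1$. Then $y\le 1-1/L_n$, so $0<x\le1$. Therefore
$$1/L_n=\min\{x-y:\ x>y,\ G_r(x,r^{-n}),\ G_s(y,s^{-m})\}.$$
It follows that $g(n)=\lfloor\log_r L_n\rfloor$ is definable, since $r^{-g(n)}$ is the least element of $P_r$ that is at least $1/L_n$.

Let $v_p$ denote the exponent of the prime $p$. Then
$$\log_r L_n=\sum_{p}\max\big(nv_p(r),\,mv_p(s)\big)\log_r p=\alpha n+O(1),$$
where $\alpha=\sum_p\max\big(v_p(r),\theta v_p(s)\big)\log_r p$. Also
$$\sum_p v_p(r)\log_r p=1=\sum_p\theta v_p(s)\log_r p.\tag{4}$$
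Using $\max(x,y)=\frac12(x+y+|x-y|)$, we obtain
$$\alpha=1+\tfrac12\sum_p\big|v_p(r)-\theta v_p(s)\big|\log_r p.$$
Since $\theta$ is irrational, each term with $p\mid s$ is positive. Hence $\alpha>1$. ∎

The next two lemmas adapt ideas of Elgot and Rabin [4], also used in [9, 10, 1]. The orbits of an injection supply infinitely many disjoint infinite sets, and such sets allow unary predicates to code relations.

**Lemma 3.** *Suppose that $\mathcal R$ defines a map $g:\mathbb N\to\mathbb N$ with $g(n)=\alpha n+O(1)$ and $\alpha>1$. Then $\mathcal R$ defines a family $(O_n)_{n\in\mathbb N}$ of pairwise disjoint infinite subsets of $\mathbb N$.*

*Proof.* For fixed $j$, the $j$-th iterate of $g$ is definable and equals $\alpha^jn+O(1)$. So we may assume $\alpha\ge2$. Then
$$h(n)=2\lfloor\alpha n/2\rfloor$$
is injective and takes only even values. The difference $h-g$ takes finitely many values, and by $(*)$ it takes each on a definable set. Thus $h$ is definable.

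Let
$$O_n=\{h^i(h(n)+1):i\in\mathbb N\},$$
where $h^i$ is the $i$-th iterate. Suppose that $h^i(h(n)+1)=h^j(h(n')+1)$ with $i\le j$. Injectivity gives $h(n)+1=h^{j-i}(h(n')+1)$. The left side is odd, so $i=j$, and then $n=n'$. Hence the sets $O_n$ are infinite and pairwise disjoint.

Finally, $t\in O_n$ if and only if $t$ belongs to every subset of $\mathbb N$ that contains $h(n)+1$ and is closed under $h$. By $(*)$, this relation is definable. ∎

**Lemma 4.** *Suppose that $\mathcal R$ defines a family $(O_n)_{n\in\mathbb N}$ of pairwise disjoint infinite subsets of $\mathbb N$. Then $\mathcal R$ defines every compact set $X\subseteq\mathbb R^d$.*

*Proof.* After a rational scaling and a translation, we may assume $X\subseteq[0,1)^d$. Apply $\delta_n$ coordinatewise, so that its values lie in the finite alphabet $\Sigma=\{0,\dots,r-1\}^d$. A finite word $w=w(0)\cdots w(|w|-1)$ over $\Sigma$ determines the half-open cube
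$$Q_w=\{x\in[0,1)^d:\ \delta_n(x)=w(n)\text{ for all }n<|w|\}$$
of side $r^{-|w|}$. The set $[0,1)^d\setminus X$ is nonempty and relatively open. It therefore equals $\bigcup_{i\in\mathbb N}Q_{w_i}$ for some words $w_i$.

We record these words in a colouring of $\mathbb N$. Cut $\mathbb N$ into consecutive nonempty finite intervals $I_0,I_1,\dots$, taking $I_i$ long enough to meet $O_n$ for every $n<|w_i|$. This is possible because each $O_n$ is infinite. For $n<|w_i|$, give the elements of $I_i\cap O_n$ the colour $w_i(n)\in\Sigma$. Leave all other numbers uncoloured. By disjointness, no number receives two colours.

For $x\in[0,1)^d$, we have $x\in Q_{w_i}$ if and only if, for every $n$, every coloured element of $I_i\cap O_n$ has colour $\delta_n(x)$. Let $Y_\sigma$ be the set of numbers of colour $\sigma$, and let $B=\{\min I_i:i\in\mathbb N\}$. Then $x\notin X$ if and only if there are consecutive elements $t_0<t_1$ of $B$ such that
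$$\forall n,t\in\mathbb N\ \bigwedge_{\sigma\in\Sigma}\Big(\big(t_0\le t<t_1\ \wedge\ t\in O_n\ \wedge\ t\in Y_\sigma\big)\rightarrow\delta_n(x)=\sigma\Big).$$
The set $B$ and the finitely many sets $Y_\sigma$ are definable by $(*)$. So $X$ is definable. ∎

Lemmas 1–4 prove Theorem C. Together with Theorem A, this proves Theorem B.

**Corollary.** *The first-order theory of the structure in Theorem B is undecidable.*

*Proof.* Every $Z\subseteq P_r^3$ equals $\overline Z\cap(0,1]^3$ and is therefore definable. In particular, two formulas with suitable parameters define addition and multiplication on our copy $P_r$ of $\mathbb N$. The set $P_r$, its zero $1=\max C_{r,K}$, and its successor map $u\mapsto u/r$ are definable without parameters, by (2).

Given a sentence $\varphi$ of arithmetic, form the following sentence: "for some parameters, these two formulas define operations on $P_r$ that satisfy the recursion equations for addition and multiplication and make $\varphi$ true." The recursion equations determine the operations. So this sentence holds if and only if $(\mathbb N,+,\cdot)\models\varphi$, which reduces true arithmetic to the theory. ∎

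## 5. Proof of Theorem D

We use the conventions of Section 4 in $\mathcal R=(\mathbb R,<,+,G_r,P_s)$. For each $j\ge1$, the relation $G_{r^j}$ is the restriction of $G_r$ to exponents divisible by $j$, and so is definable by $(*)$. Replacing $r$ by a power, we may assume $\theta=\log_s r>1$. The numbers
$$z_n=s^{-\lfloor\theta n\rfloor-1}\in(0,1)$$
are then distinct. As in Lemma 2, the map $n\mapsto z_n$ is definable, and this uses only $P_r$ and $P_s$.

*Suppose that every prime factor of $s$ divides $r$.* As in [1], let $g(n)$ be the least $N$ with $z_n\in r^{-N}\mathbb Z$. This map is definable. Since $s^m\mid r^N$ exactly when $N\ge mv_p(s)/v_p(r)$ for all primes $p\mid r$, we have
$$g(n)=\alpha n+O(1),\qquad \alpha=\max_{p\mid r}\frac{\theta v_p(s)}{v_p(r)}.$$
By (4) and the irrationality of $\theta$, some prime satisfies $\theta v_p(s)>v_p(r)$. Thus $\alpha>1$, and Lemmas 3 and 4 apply.

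*Suppose that some prime divides $s$ but not $r$.* For $m<m'$, the fraction
$$s^{-m}-s^{-m'}=\frac{s^{m'-m}-1}{s^{m'}}$$
is in lowest terms, so it has no terminating base-$r$ expansion. Hence the base-$r$ digits of any two distinct $z_n$ differ at infinitely many positions.

Choose a sequence $n_0,n_1,\dots$ in which every natural number occurs infinitely often. Cut $\mathbb N$ into consecutive nonempty finite intervals $I_0,I_1,\dots$. Take $I_i$ so long that, for each $n<n_i$, some $t\in I_i$ satisfies $\delta_t(z_n)\ne\delta_t(z_{n_i})$. Give each $t\in I_i$ the colour $\delta_t(z_{n_i})$.

Then $n_i$ is the least $n$ for which the digits of $z_n$ agree with the colours throughout $I_i$. By $(*)$, the $r$ colour classes and the set of left endpoints of the intervals are definable. So the sets
$$O_n=\bigcup\{I_i:n_i=n\}$$
form a definable family. They are infinite and pairwise disjoint, and Lemma 4 applies. ∎

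By Theorem A, it follows that $(\mathbb R,<,+,C_{r,K},P_s)$ defines every compact set whenever $\log_r s\notin\mathbb Q$. For example, the middle-thirds Cantor set and $\{1,\frac12,\frac14,\dots\}$ together suffice.
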